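# The clustered phase of a constrained asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the exclusion process of Großkinsky, Schütz and Zahra, in which a bond can be crossed only when the site behind it is empty, at rate $q$ forwards and $1$ backwards. We prove that for every $q>1$ and every density below $1/2$, the stationary state on a ring consists of one solid jam holding all but $o(N)$ of the $N$ particles, and that the current is $q^{-N^2/3+o(N^2)}$. This clustered phase had been established at half filling, where the dynamics is reversible.

The constant $1/3$ comes from a mapping to the East model, which gives the exact energy barrier for moving a jam. It replaces the constant $1/2$ predicted by Zahra and Henkel. For $q\geq6$ we also show that after a quench on $\mathbb Z$, the mass separating dissolved clusters from frozen jams is $(3\log_qt)^{1/2}+O(1)$.

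## 1. Introduction

A one-dimensional driven lattice gas with a single species and local, homogeneous rates is usually expected to have a homogeneous steady state. The classical examples of strong phase separation, the ABC model [EKKM] and the model of sedimenting lattices [LBR], have two conserved quantities. They are best understood at special parameters where detailed balance holds for a long-range Hamiltonian.

Großkinsky, Schütz and Zahra [GSZ] introduced a single-species model with a three-site rule. They reported a clustered phase with long-range correlations and broken translation invariance, in which a stronger drive produces a smaller current. Schütz and Zahra [SZ] solved the model at half filling, where it is reversible, and found a transition at $q=1$. Below half filling a current flows and no formula for the stationary measure is known. To our knowledge, the existence of the clustered phase there has remained open.

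In this paper we prove that this phase exists for all $q>1$ and all densities below $1/2$, and we determine its time scales.

### 1.1. The GSZ model

Write $1$ for a particle and $0$ for a hole. On $\mathbb Z/L\mathbb Z$ or on $\mathbb Z$, the transitions are
$$010\to001\ \text{ at rate }q,\qquad 001\to010\ \text{ at rate }1 .$$
Forward means to the right. A *jam* is a maximal run of particles. Its *mass* is its length and its *front* is its rightmost particle. The front of a jam of mass at least two cannot jump.

On a ring with $N<L/2$ particles the chain is irreducible (see Section 3.1). Let $\mu$ be its stationary law, and let $\mathsf J=q\,\mu(010)-\mu(001)$ be the current through a bond.

**Theorem 1.1.** *Fix $q>1$, $\rho\in(0,1/2)$ and $\varepsilon\in(0,1/2)$, and let $L\to\infty$ with $N/L\to\rho$. For all large $L$:*

1. *with $\mu$-probability at least $1-e^{-\sqrt L}$, there is a jam of mass at least $N-L^{1/2+\varepsilon}$;*
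2. *$\mathsf J>0$ and $\big|\log_q\mathsf J+N^2/3\big|\leq L^{3/2+\varepsilon}$.*

By rotation invariance, the density profile converges in law to the indicator of a uniformly placed arc of length $\rho$. For $1<q<q'$ we get $\mathsf J(q')/\mathsf J(q)\to0$, which is the faster-is-slower effect of [GSZ]. At $q=1$ the measure $\mu$ is uniform and there is no macroscopic jam.

Define
$$B(1)=0,\qquad B(m)=B(\lceil m/2\rceil)+\lfloor m^2/4\rfloor .$$
By induction $B(m)-B(m-1)\geq\lfloor m/2\rfloor$. We will also see that $(m^2-1)/3\leq B(m)\leq(m^2+m)/3$.

**Theorem 1.2.** *Let $q>1$. Start from a single jam of mass $m\geq2$ on $\mathbb Z$, and let $\tau_m$ be the time of the first jump of its front. Then*
$$\log_q\mathbb E\tau_m=B(m)+O(\log^2m).$$

Zahra and Henkel [ZH] showed that on a ring of $2m$ sites, a jam needs a time of order $q^{m(m-1)/2}$ to reach the alternating configuration. They assumed that this time governs the motion of jams, and deduced the coarsening scale $(2\log_qt)^{1/2}$. However, a jam can move without ever becoming alternating. It splits into two halves, at energy cost $\lfloor m^2/4\rfloor$, and the halves move one at a time in the same manner. The two barriers differ by at most one for $m\leq5$, so they are hard to tell apart in simulations.

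The corrected scale is
$$\ell(t)=(3\log_qt)^{1/2}.$$
To state this precisely, match holes with particles as opening and closing brackets. A hole at $x$ is unmatched when every interval $[x,y]$ contains more holes than particles. A *cluster* is a nonempty maximal interval without unmatched holes, and its mass is its number of particles.

**Theorem 1.3.** *Let $q\geq6$ and $\rho\in(0,1/2)$. There are $c,C>0$ such that the following hold on $\mathbb Z$ for all $t\geq2$.*

1. *From the Bernoulli($\rho$) initial law, the density at time $t$ of particles in clusters of mass at most $\ell(t)-C$ is at most $C/\ell(t)$.*
2. *From any initial configuration, the front of a jam of mass at least $\ell(t)+K$ moves before time $t$ with probability at most $Ce^{-cK}$.*

We do not prove a matching upper bound on the mean cluster mass, nor the ageing law proposed in [ZH]. The condition $q\geq6$ enters only in Section 5.

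### 1.2. Pinned jams

All three theorems rest on an auxiliary reversible chain, which describes a jam as seen from its front.

**Definition 1.4.** Label the particles backwards from a chosen one, so that $x_1>x_2>\cdots$. The *level* $\lambda_i=x_1-x_i-(i-1)$ is the number of holes between particles $1$ and $i$. Particle $i\geq2$ can move between levels $a$ and $a+1$ exactly when
$$\lambda_{i-1}\leq a\quad\text{and}\quad\lambda_{i+1}\geq a+2. \tag{1.1}$$
It moves down at rate $q$ and up at rate $1$.

For $1\leq w\leq\infty$, the *$(m,w)$-box* is the chain $(\lambda_1,\dots,\lambda_m)$ obtained by holding particle $1$ fixed, and holding particle $m+1$ fixed at level $w$. Its state space is the communicating class of the *compact* state $\mathbf 0$. A state is *open* if $\lambda_2\geq1$.

In the true dynamics, particle $1$ can jump only from an open state. The box is reversible for $\pi(\lambda)=q^{-|\lambda|}$, where $|\lambda|=\sum_i\lambda_i$. Up to normalization this is the area weight of [SZ].

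Boxes show that a large jam lives long. They do not show that it forms. One turn around the ring releases more energy than any barrier, so energy estimates cannot exclude a state in which the particles keep circulating. The following proposition excludes it, and is the main step of the paper.

**Proposition 1.5.** *In the setting of Theorem 1.1, start from any configuration. With probability at least $p_L=\exp(-CL^{3/2}\log^{11}L)$, all the particles form one jam before any of them has been displaced by more than $L^3$.*

### Outline of the paper

Section 2 fixes notation and recalls facts on reversible chains. Section 3 explains the mapping to the East model, proves Theorem 1.2, and deduces Theorem 1.1 from Proposition 1.5. That proposition is proved in Section 4, and Theorem 1.3 in Section 5.

## 2. Notation and reversible chains

Constants $c,C$ depend only on $q$ and $\rho$. We write $\Lambda(n)$ for a factor of the form $\exp(C\log^2(2n))$, where $C$ may change from line to line. Let
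$$Z=Z(q)=\prod_{i\geq1}(1-q^{-i})^{-1}.$$
This is the sum of $q^{-|\lambda|}$ over all partitions, so every box has total weight at most $Z$.

The *energy* of a configuration is minus the sum of the particle positions. In a box it equals $|\lambda|$ up to a constant. On the ring only its variation along a path is defined. The *height* of a path is its maximal energy minus its initial energy.

For a reversible chain on $\Omega$ with weights $\pi$ and conductances $c(e)$, put $\mathcal E(f)=\sum_ec(e)(\nabla_ef)^2$. The *resistance* of a flow $\varphi$ is $\sum_e\varphi(e)^2/c(e)$. In a box, a path of $n$ steps on which $|\lambda|\leq H$ carries a unit flow of resistance at most $nq^H$.

Let $R$ be the least resistance of a unit flow from a state $x$ to a set $A$. We use the continuous-time form of the following standard facts [LP, Chapter 2].

- **(R1)** From $x$, the mean hitting time of $A$ is at most $\pi(\Omega)R$. The mean time spent at $x$ before hitting $A$ is $\pi(x)R$.
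- **(R2)** Excursions from $x$ that reach $A$ before returning start at rate $1/(\pi(x)R)$. Their entrance law in $A$ is the sink distribution of the minimizing flow.

The spectral theorem also gives $p_t(x,x)\geq\pi(x)/\pi(\Omega)$.

Given a nonnegative function $\nu$ on configurations, and an edge $e$ whose forward jump is $x\to x'$, put $\Delta_e=\sqrt{q\nu(x)}-\sqrt{\nu(x')}$.

**Lemma 2.1.** *If a path from $x$ to $y$ has height at most $H$ and lowers the energy by $\gamma$, then*
$$\Big|\sqrt{\nu(x)}-q^{-\gamma/2}\sqrt{\nu(y)}\Big|\leq q^{H/2}\sum_{e\in\text{path}}|\Delta_e| .$$

*Proof.* Let $E$ be the energy along the path, with $E=0$ at $x$. Across $e$, the quantity $q^{E/2}\sqrt\nu$ changes by $\pm q^{E'/2}\Delta_e$, where $E'\leq H$ is the lower of the two energies. ∎

## 3. The lifetime of a jam and the stationary state

### 3.1. The barrier and the mapping to the East model

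Write $W_m=0^m1^m$. The next path is an analogue of the bisection path for the East model [SE, CDG].

**Lemma 3.1.** *There is a path from $W_m0$ to $0W_m$ that uses only these $2m+1$ sites, has height at most $B(m)$, and has length at most $\Lambda(m)$.*

*Proof.* For $m=1$ it is one forward jump. Otherwise let $a=\lceil m/2\rceil$ and $b=\lfloor m/2\rfloor$, so that $W_m=0^bW_a1^b$. By induction we can move $W_a$ backwards through $b$ holes. This gives $W_aW_b0$, at energy $ab$. Continue with
$$W_aW_b0\to W_a0W_b\to0W_aW_b\to0W_m .$$
The energy never exceeds $ab+B(a)=B(m)$. We used $2b+2$ paths of order at most $a$, which gives the bound on the length. ∎

A jam of mass $m$ is *free* if at least $m$ holes lie immediately behind it. Lemma 3.1 moves a free jam one step forward, and we call this a *pass*. The jam stays free until it merges with the next one.

When $N<L/2$, some jam is always free. Hence every configuration leads to a single jam, which can then be rotated. Since every jump can be reversed, the chain is irreducible.

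**Lemma 3.2.** *Let $m\geq2$. If $w<m$, the $(m,w)$-box never opens. On the $(m,\infty)$-box there are a $\{0,1\}$-valued function $\chi$ and a set $\mathcal B_m\not\ni\mathbf 0$ such that:*

- *$\chi(\mathbf 0)=1$, and $\chi=0$ on open states;*
- *every edge on which $\chi$ changes has an endpoint in $\mathcal B_m$;*
- *$\pi(\mathcal B_m)\leq\Lambda(m)q^{-B(m)}$.*

The deletion algorithm and the nested intervals in the proof are due to Chleboun, Faggionato and Martinelli [CFM], for the East model. The weights are different here.

*Proof.* **The mapping.** Let $P(\lambda)=\{1\leq j\leq m:\lambda_{j+1}\geq j\}$. An index $j$ enters or leaves $P$ when particle $j+1$ moves between levels $j-1$ and $j$. By (1.1), this requires $j+1\in P$, which is the East constraint. Open states are those with $1\in P$. If $w<m$, then $m\notin P$, so $P$ remains empty.

**The bottleneck.** Put $S=P\cup\{0,m\}$. In rounds $d=1,\dots,m-1$, examine $i=0,\dots,m-d$ in turn, and delete $i$ if both $i$ and $i+d$ are present. After round $d$, all distances between remaining points exceed $d$. Let $\chi=1$ if the point $0$ survives, and $\chi=0$ otherwise. The first property is clear.

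A *chain* is a nested sequence of integer intervals $I_1\subset\dots\subset I_p=[0,m]$, where $I_1$ has length one, and each interval extends the previous one at one end and at most doubles its length. Let $\mathcal B_m$ be the set of states for which $S$ contains all the endpoints of some chain.

Suppose $\chi$ changes on an edge. The two sets $S,S'$ then differ at one point $j$, and both contain $j+1$. Run the algorithm on both. The current sets never coincide, because the outcomes differ. We maintain an interval $[u,v]$, initially $[j,j+1]$, such that the current sets agree outside $[u,v)$ and both contain $v$.

During round $d$ we have $v-u\geq d$, since one of the sets contains $v$ and a point of $[u,v)$. The interval is updated in two cases.

- If $v$ is deleted, it is deleted from both sets. Replace $v$ by $v+d$.
- If some $i<u$ is deleted from only one set, then $i+d\geq u$. Replace $u$ by $i$.

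Each update at most doubles the length. At the end exactly one set contains $0$, so $u=0$. That set also contains $v$, so $v=m$. All the endpoints used lie in $S\cup S'$, which equals $S$ or $S'$. This proves the second property.

**The weight.** Consider a chain with lengths $1=l_1<\dots<l_p=m$ and endpoints $0=j_0<\dots<j_p=m$. If these lie in $S$, then $\lambda_i-j_s$ is nonnegative and nondecreasing for $j_s<i\leq j_{s+1}$. Such states have total weight at most $Z^pq^{-E}$, where
$$E=\sum_sj_s(j_{s+1}-j_s)=\sum_sl_s(l_{s+1}-l_s).$$
The two sums are equal because both count the pairs of particles lying in different pieces.

Put $\beta(n)=3B(n)-n^2+1$. For a step from length $l$ to length $n=l+d$, define its *excess* as
$$B(l)+ld-B(n)=\tfrac13\big(\beta(l)-\beta(n)+d(l-d)\big). \tag{3.1}$$
Then $E$ is $B(m)$ plus the sum of the excesses. The excess vanishes for $l=\lceil n/2\rceil$, so
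$$\beta(n)=\beta(\lceil n/2\rceil)+\lfloor n/2\rfloor\mathbf 1_{n\text{ odd}}.$$
By induction $0\leq\beta(n)\leq n-2$ for $n\geq2$, which gives the bounds on $B$ stated in Section 1.1. Any other step has $1\leq d\leq n/2-1$, and hence $d(l-d)=d(n-2d)\geq n-2$. So every excess is nonnegative.

Let $\omega(m)$ be the sum of $(2Z)^pq^{B(m)-E}$ over all sequences of lengths. The factor $2^p$ accounts for the choice of ends. In each sequence, consider the $r\geq1$ steps that follow the last length not exceeding $\lceil m/2\rceil$. All but the first of them have $d(l-d)\geq m/2-2$. Summing (3.1) over these steps gives, for large $m$,
$$\omega(m)\leq\max_{l\leq\lceil m/2\rceil}\omega(l)\sum_{r\geq1}(2Zm)^rq^{-\frac13[(r-1)(m/2-2)-m]_+}\leq m^C\max_{l\leq\lceil m/2\rceil}\omega(l).$$
Hence $\omega(m)\leq\Lambda(m)$, which is the third property. ∎

The law of a box started from $\mathbf 0$ is at most $\pi$ at all times, and its total jump rate is at most $(1+q)m$. To open, it must enter $\mathcal B_m$. Therefore, in every $(m,w)$-box,
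$$\mathbb P_{\mathbf 0}(\text{opens by time }t)\leq t\Lambda(m)q^{-B(m)},\qquad\mathcal E(\chi)\leq\Lambda(m)q^{-B(m)}. \tag{3.2}$$

### 3.2. Proofs of Theorems 1.2 and 1.1

**Lifetime.** The front cannot jump before the $(m,\infty)$-box opens, so (3.2) gives $\mathbb E\tau_m\geq q^{B(m)}/\Lambda(m)$. For the upper bound, stop the path of Lemma 3.1 at the first jump of the front, and apply (R1). This proves Theorem 1.2.

**Upper bound on the current.** Start from a single jam on the ring. Run the process until this jam opens, and then until a single jam forms again. Such cycles are i.i.d. up to rotation. By (3.2), their mean duration is at least $q^{B(N)}/\Lambda(L)$.

Divide the second part of a cycle into trials. A trial ends when a single jam forms, or when some particle has been displaced by more than $L^3$ since the trial began. By Proposition 1.5, the mean number of trials is at most $1/p_L$. So the sum of the particle displacements over a cycle has mean absolute value at most $2L^4/p_L$. The renewal–reward theorem gives
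$$|\mathsf J|\leq\Lambda(L)\,p_L^{-1}q^{-B(N)}. \tag{3.3}$$

**Lower bound on the current.** Define $\Delta_e$ with $\nu=\mu$, and put $\mathcal D=\sum_e\Delta_e^2$. The flow $q\mu(x)-\mu(x')$ is divergence free. Since $(\sqrt a-\sqrt b)^2\leq(a-b)\log(a/b)$, we get
$$\mathcal D\leq\sum_e\big(q\mu(x)-\mu(x')\big)\log\frac{q\mu(x)}{\mu(x')}=L\,\mathsf J\log q. \tag{3.4}$$
Let $x$ maximize $\mu$, so that $\mu(x)\geq2^{-L}$. Apply Lemma 2.1 to a pass of a free jam of $x$:
$$(1-q^{-1/2})2^{-L/2}\leq\Lambda(L)q^{B(N)/2}\sqrt{\mathcal D}.$$
Thus $\mathsf J\geq e^{-CL}q^{-B(N)}$. Together with (3.3), this proves part 2.

**The single jam.** Let $u=\lceil L^{(1+\varepsilon)/2}\rceil$, and let $K$ be a large constant. Suppose that $x$ has no jam of mass above $N-Ku$. Pass a free jam until it merges, and repeat until a jam of mass above $N-u$ appears. Call the result $\Phi(x)$, and let $\gamma(x)$ be the drop in energy. This path has height at most $B(N-u)$, so Lemma 2.1 gives
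$$\mu(x)\leq2q^{-\gamma(x)}\mu(\Phi(x))+\Lambda(L)q^{B(N-u)}\mathcal D .$$
We have $B(N)-B(N-u)\geq uN/5$. By (3.3) and (3.4), the second term summed over all $x$ is at most $e^{-cuN}$.

For the first term, $x$ is determined by $z=\Phi(x)$ and the displacements of the particles. Along each of the at most $u$ jams of $z$, these displacements are nonnegative and nondecreasing from front to rear. The undisplaced particles of the large jam form a run in $x$, so $\gamma(x)\geq(K-1)u$. Therefore
$$\sum_{x:\Phi(x)=z}q^{-\gamma(x)}\leq q^{-(K-1)u/2}Z(\sqrt q)^u\leq e^{-u}$$
for $K$ large. Summing against $\mu(z)$ proves part 1. ∎

## 4. Formation of a single jam

We prove Proposition 1.5 by exhibiting one way to merge all the jams. We cannot afford to prescribe order $N^2$ individual jumps, so most jumps are left to the dynamics.

Put $k=\lceil\log^3L\rceil$ and $\Lambda=\Lambda(L)$. Note that $\Lambda=q^{o(k)}$. Let
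$$\theta_m=q^{B(m)}\exp(-C_1\log^2L).$$
By (3.2) and $p_t(\mathbf 0,\mathbf 0)\geq1/Z$, we can fix $C_1$ so that the following holds.

**(Waiting)** Suppose $w<m$ or $t\leq L^2\theta_m$. With probability at least $1/(2Z)$, the $(m,w)$-box started from $\mathbf 0$ has not opened by time $t$ and is compact at time $t$.

Each legal jump has rate at least one, and the total rate is at most $CL$. This gives a second elementary bound.

**(Forcing)** With probability at least $L^{-Cn}$, the next $n\leq L^2$ jumps of a group of particles follow a prescribed legal sequence and take total time at most one.

### 4.1. Landing, splitting and transport

**Lemma 4.1 (Landing).** *Let $k\leq m\leq n\leq N$, and let $\nu$ be a law on an $(n,w)$-box. Suppose there is a unit flow from $\nu$ to $\mathbf 0$ of resistance at most $\Lambda q^{B(m)-k}$. Then, with probability $1-o(1)$, the box started from $\nu$ reaches $\mathbf 0$ by time $\theta_m$ without opening.*

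*Proof.* Let $\tau$ be the hitting time of $\mathbf 0$, and put $f(z)=\mathbb E_z[e^{-\tau/\theta_m};\text{ no opening before }\tau]$. This function minimizes $\mathcal E(f)+\theta_m^{-1}\sum\pi f^2$ among functions equal to $1$ at $\mathbf 0$ and to $0$ on open states. Comparison with $\chi$ gives $\mathcal E(f)\leq\Lambda q^{-B(m)}$.

Pairing $\nabla f$ with the flow and using Cauchy–Schwarz, we obtain $\int(1-f)\,d\nu\leq\Lambda q^{-k/2}=o(1)$. The probability of failure from $z$ is at most $(1-f(z))/(1-e^{-1})$. ∎

To split a jam we need to know that excursions from the compact state are short.

**Lemma 4.2.** *Let $3\leq m\leq w\leq L$. From any state, the $(m,w)$-box avoids both $\mathbf 0$ and the open states up to time $t$ with probability at most $Zq^{L^2}\exp\big(-t/(\Lambda q^{B(m-2)})\big)$.*

*Proof.* Let $z$ be neither compact nor open. Some jam of $z$ other than the first is free. Otherwise Lemma 3.2, applied from the rear, would show that the fronts of these jams never move, and $\mathbf 0$ would be unreachable.

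Choose such a jam. Its mass $j(z)$ is at most $m-2$, since the first jam has mass at least two. Let $z'$ be the result of passing it. Iterating $z\mapsto z'$ reaches $\mathbf 0$ in at most $L^2$ steps.

If the orbit of $x$ visits $z$, then $x-z$ is nonnegative and nondecreasing along each jam of $z$. These states $x$ therefore have total weight at most $Z^{m-j(z)+1}\pi(z)$. Also,
$$\pi(z)\big(f(z)-f(z')\big)^2\leq\Lambda q^{B(j(z))}\sum_{e\in\text{pass}}c(e)(\nabla_ef)^2 .$$
Each edge occurs in at most $\Lambda$ passes, because $z$ can be recovered from the edge, the mass and position of the jam, and the index of the step. So for $f$ vanishing at $\mathbf 0$ and on open states,
$$\sum\pi f^2\leq\Lambda\max_{j\leq m-2}\big(Z^{m-j}q^{B(j)}\big)\,\mathcal E(f)\leq\Lambda q^{B(m-2)}\mathcal E(f).$$
The last step uses $B(j)-B(j-1)\geq\lfloor j/2\rfloor$. The claim follows from the $L^2(\pi)$ decay of the killed semigroup and the bound $\pi\geq q^{-L^2}$. ∎

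**Lemma 4.3 (Splitting).** *Let $2k\leq m\leq N$ and $m\leq w\leq L$, and put $a=\lceil m/2\rceil$, $b=\lfloor m/2\rfloor$. Let $y=W_aW_b$ be the state with $b$ particles at level $0$ and $a$ particles at level $b$. With probability at least $L^{-Ck}$, the $(m,w)$-box started from $\mathbf 0$ reaches $y$ by time $6\theta_m$ without opening.*

Both jams of $y$ are free.

*Proof.* We estimate the transition from $y$ to $\mathbf 0$, and then reverse time. Started from $y$, the two jams evolve as independent boxes until one of them opens.

*The rear jam opens first.* In the rear box, let $\alpha$ be the rate of excursions from the compact state that open, and let $\nu$ be their entrance law in the open set. By (R2) and Lemma 3.1, $\alpha\geq q^{-B(a)}/\Lambda$.

Since $b\geq a-1$, we have $\theta_b\geq q^{B(a-2)+k/3}$. By Lemma 4.2, excursions longer than $\theta_b/2$ have rate at most $\alpha/2$.

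Let $G$ be the event that the rear jam opens by time $\theta_b$, and that at this moment the front jam is compact and has never opened. Decompose at the last exit of the rear box from its compact state, and apply (Waiting) to both boxes. This gives
$$\mathbb P_y(G)\geq\frac{\theta_b\alpha}{16Z^2}.$$
The same decomposition shows that the rear box opens by time $\theta_b$ at a given state $\xi$ with probability at most $\theta_b\alpha\nu(\xi)$. So given $G$, its state has law at most $16Z^2\nu$.

*The rear jam falls onto the front one.* On $G$, force particle $b+1$ to jump forward $k$ times. For a state $\xi$ of the rear box, define a state of the whole box by
$$\iota(\xi)=(0,\dots,0,\ b-k,\ b+\xi_2,\dots,b+\xi_a).$$
The map $\iota$ sends edges to edges, and $|\iota(\xi)|=|\xi|+ab-k$. Take the minimizing flow of (R2), reverse it, and apply $\iota$. We obtain a unit flow from $\iota_*\nu$ to $\iota(\mathbf 0)$ of resistance
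$$q^{ab-k}/\alpha\leq\Lambda q^{B(m)-k}.$$
From $\iota(\mathbf 0)$, move particle $b+1$ down to level $0$, and then pass the remaining $a-1$ particles $b$ times. On this path $|\lambda|\leq B(m)-k$.

Lemma 4.1 therefore applies to $\iota_*\nu$. Its conclusion extends to any law bounded by $16Z^2\iota_*\nu$. With $t=3\theta_m$, we conclude that
$$\mathbb P_y(\text{reach }\mathbf 0\text{ by time }t\text{ without opening})\geq q^{B(b)-B(a)}L^{-Ck}. \tag{4.1}$$

*Time reversal.* Let $g_t(x,z)$ be the mean time spent at $z$ before time $t$ by the box started at $x$ and killed on opening. Let $p$ be the probability in the statement. Then
$$p\,g_\infty(y,y)\geq g_{2t}(\mathbf 0,y)=q^{-ab}g_{2t}(y,\mathbf 0)\geq q^{-ab}\,q^{B(b)-B(a)}L^{-Ck}\,\frac t{2Z},$$
by reversibility, (4.1) and (Waiting). Opening the front jam of $y$ along the path of Lemma 3.1 and using (R1) gives $g_\infty(y,y)\leq\Lambda q^{B(b)}$. Since $ab+B(a)=B(m)$, the lemma follows. ∎

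**Lemma 4.4 (Transport).** *Consider a free jam of mass $m\in[k,2k)$, with the particle behind it held fixed. Suppose the next jam ahead has mass at least $k$ or is not free. With probability at least $L^{-Ck^2\sqrt L}$, the two form one jam by time $\theta_k$, and the front of the jam ahead does not move.*

*Proof.* Let $g$ be the number of holes between the jams, and let $r=\lceil\sqrt L\rceil$. Force $W_m\to(01)^m$, moving the rearmost particle first. If $g\leq(4m+4)r$, force the particles onto the jam ahead, the frontmost first. This takes $O(k^2r)$ jumps.

Otherwise the jam ahead has mass at least $k$. Force the $i$-th moving particle from the rear to the site $4ir$ ahead of its original position. Then let the dynamics run for time $(g-(4m+4)r)/(q-1)\leq CL$.

A random walk with rates $q$ and $1$ stays within distance $r$ of its mean during this time with probability at least $c$. A box of mass at least $k$ with $w=\infty$ keeps $|\lambda|<k$ during this time, and ends compact, with probability at least $1/(2Z)$. This is because the states with $|\lambda|=k$ have weight at most $Cq^{-k/2}$. Such a box does not open, since $|\lambda|\geq B(k)\geq k$ on its bottleneck.

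On these independent events no constraint affects the $m$ moving particles, and they do not disturb the jam ahead. They end within distance $O(kr)$ of it, and we finish by forcing. ∎

### 4.2. Proof of Proposition 1.5

**Step 1: removing light free jams.** Visit the jams once around the ring, in the forward direction. Whenever the current jam is free and has mass below $k$, pass it until it merges with the next jam, which then becomes current.

After this tour only the current jam can be both free and light. At most $k$ further merges remove it. We have used at most $(k+2)L$ passes of length $\Lambda(k)$, hence at most $L^{3/2}$ jumps, and we force them. From now on every free jam has mass at least $k$.

**Step 2: the schedule.** While several jams remain, take a free jam of least mass $m$. Call the next jam ahead the *target*. Let $b$ be its mass, and let $g$ be the number of holes between the two. Then $b\geq m$ or $g<b$. Put $h=\max(k,g+1)$. We use two routines on the piece immediately behind the target.

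- To *deliver* a piece: if its mass is below $2k$, transport it onto the target. Otherwise split it, deliver the front half, and then deliver the rear half.
- To *peel* a piece: split it, then split its front half, and so on, as long as the frontmost part has mass at least $2h$. Then deliver the frontmost part.

First peel the chosen jam. This leaves rear halves of masses $a_1,\dots,a_r$, with $r\geq0$, where
$$f_0=m,\qquad f_i=\lfloor f_{i-1}/2\rfloor,\qquad a_i=\lceil f_{i-1}/2\rceil .$$
Then, for $i=r,\dots,1$, peel the piece $a_i$, and land whatever remains of it on the target, using Lemma 4.1 with parameter $f_{i-1}$.

We check that Lemma 4.1 applies. The box consists of the target and the piece $a_i$, so its mass is at least $f_{i-1}$. Before being peeled, the piece lies at level $g+f_i\geq a_i$. Peeling brings at least $h$ of its particles to level $0$. It leaves parts of masses $a'_1,a'_2,\dots$ at levels $g+f_i+f'_s$, where $a'_s,f'_s$ are defined as above from $f'_0=a_i$.

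Pass these parts down to level $0$, the frontmost first. The recursion for $B$ gives $\sum_{s\leq j}a'_sf'_s+B(a'_j)\leq B(a_i)$ for every $j$. So along this path
$$|\lambda|\leq(a_i-h)(g+f_i)+B(a_i)=B(f_{i-1})+a_ig-h(g+f_i)\leq B(f_{i-1})-a_i .$$
As $a_i\geq k$, the path provides the required flow.

One merge uses at most $C\min(m,h)\log L$ splits, transports and landings. Since $b\geq m$ or $g<b$, we have $\min(m,h)\leq k+\min(m,b)$. The sum of $\min(m,b)$ over all merges is at most $N\log_2N$, because a particle in the lighter jam sees the mass of its jam at least double. So the whole schedule has $n\leq CL\log^4L$ operations.

**Step 3: the waiting jams.** Define the *size* of an operation as the mass of the piece for a split, $k$ for a transport, and $f_{i-1}$ for a landing. A successful operation of size $s$ lasts at most $6\theta_s$. We claim that every jam not taking part in it is either not free, or has mass at least $s$.

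- For jams other than the target and the pieces, this follows from $s\leq m$ and the choice of $m$.
- A waiting piece is a rear half. The operations during its wait have size at most the mass of the corresponding front half.
- The target waits only during splits. Before the first transport it is unchanged, so it has mass at least $m$ or is not free. Afterwards, the piece being split lies in a rear half whose front half has already joined the target. So the target is at least as heavy as that piece.

Since $6n\leq L^2$, (Waiting) applies to every maximal waiting period of every jam. There are at most $N+2n$ such periods.

**Step 4: the probability.** Give each particle its own Poisson clocks, and define an auxiliary process as follows. The participants in the current operation evolve with the particle behind them held fixed. Each waiting jam evolves as a box, and is reset to its compact state when it next takes part in an operation.

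In this process the operations are independent. Given their outcomes and durations, the waiting periods are independent boxes started from $\mathbf 0$. Suppose that all operations succeed, and that every waiting period ends in the compact state without an opening. Then no holding or resetting has had any effect, so the auxiliary process coincides with the true one.

Including Step 1, this event has probability at least
$$L^{-CL^{3/2}}\big(L^{-Ck^2\sqrt L}\big)^n(2Z)^{-N-2n}\geq\exp(-CL^{3/2}\log^{11}L).$$
On it, no particle is displaced by more than $(N+k+3)L\leq L^3$. ∎

## 5. Coarsening on the line

On $\mathbb Z$, infinitely many particles may arrive behind a jam, so (3.2) no longer applies directly. We condition on the path of the nearest arriving particle, much as one conditions on the distinguished zero in the East model [AD].

### 5.1. Proof of Theorem 1.3, part 2

**Lemma 5.1.** *Let $q\geq6$ and $m\geq2$. From any configuration, a jam of mass $m+K$ opens by time $t$ with probability at most $Ce^{-cK}+t\Lambda(m)q^{-B(m)}$.*

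*Proof.* Hold the front fixed; this does not change the opening time. We maintain a *core* of particles $1,\dots,n$ with $\lambda_n<\lambda_{n+1}$. Initially the core is the jam. Call particle $n+1$ the *leader*.

A *contact* occurs when $\lambda_{n+1}$ becomes equal to $\lambda_n$. By (1.1), this can only happen through a forward jump of the leader.

- At a contact at level $0$, add the leader to the core. The core is then compact, and a new *round* begins.
- At a contact at level $a\geq1$, remove from the core its $f\geq1$ particles of level $a$.

Up to and including the next contact, the particles outside the core move as if the core were absent. In that motion the leader can jump forward whenever it can jump backward. So after reaching level $a$, it returns to level $a+1$ with probability at most $1/q$. The mean number of its forward jumps into level $a$ is thus at most $v=q/(q-1)$.

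Given the outside trajectory, the core is a box with a moving wall $w=\lambda_{n+1}$, killed at contact. This evolution preserves domination by $q^{-|\lambda|}\mathbf 1_{\lambda_n<w}$. Indeed, that measure is invariant while $w$ is constant, and it increases when $w$ rises. When $w$ drops to $a$, exactly the states with $\lambda_n=a$ are removed. Among these, a state with $f$ particles at level $a$ has weight $q^{-af}$ times the weight of the new core.

Fix a round and condition on the past. For a sequence $\sigma=((a_1,f_1),\dots,(a_r,f_r))$ of contacts at positive levels, put $M_\sigma=\prod_ivq^{-a_if_i}$. By the last two paragraphs and induction on $r$, the following holds on the event that the round begins with $\sigma$. The joint law of the time of the last of these contacts, the outside configuration, and the new core $\lambda$ is at most $q^{-|\lambda|}$ times a measure of mass $M_\sigma$ in the first two variables. The same induction gives two consequences:

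- the round begins with $\sigma$ with probability at most $M_\sigma$ times the total weight of the cores with all levels below $a_r$;
- at any fixed time, the probability that the round is in progress, has had exactly the contacts $\sigma$, and has core $\lambda$ is at most $M_\sigma q^{-|\lambda|}$.

The weight in the first item is at most $Z$. Define
$$\kappa(z)=v\sum_{a,f\geq1}q^{-af}z^f .$$
If $F$ is the number of particles removed during the round, then for $z>1$ close to $1$,
$$\mathbb E z^F\leq1+Z\Big(\frac1{1-\kappa(z)}-\frac1{1-\kappa(1)}\Big).$$
For $q\geq6$ we have $Z<1.25$, and
$$\kappa(1)=v\sum_a\frac1{q^a-1}<0.3,\qquad\kappa'(1)=v\sum_a\frac{q^a}{(q^a-1)^2}<0.35 .$$
So $Z\kappa'(1)/(1-\kappa(1))^2<1$. Hence there are $z>1$ and $\delta>0$ with $\mathbb Ez^{F-1}\leq z^{-\delta}$.

Let $n_i$ be the size of the core at the start of round $i\geq0$, so that $n_{i+1}=n_i+1-F_i$. If a round never ends, define the next term by this formula and stop. Then $z^{\delta i-n_i}$ is a supermartingale. With probability at least $1-z^{1-K}$, the core has size at least $m_i=m+\lfloor\delta i\rfloor$ throughout round $i$, for every $i$.

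On this event, an opening in round $i$ requires the first $m_i$ particles to enter $\mathcal B_{m_i}$ during that round. By the second item, their law during the round is at most $Z(1-\kappa(1))^{-1}\pi$. As in (3.2), the probability of such an entrance by time $t$ is at most $t\Lambda(m_i)q^{-B(m_i)}$. Summing over $i$ proves the lemma. ∎

For part 2 we may assume $K\geq4$. Apply the lemma with $m=\lceil\ell(t)+K/2\rceil$. Since $t=q^{\ell(t)^2/3}$, we have $tq^{-B(m)}\leq q^{1/3-Km/6}$. Both terms are then at most $Ce^{-cK}$. ∎

### 5.2. Proof of Theorem 1.3, part 1

Write $\ell=\ell(t)$, which we may assume to be large.

**Reduction to a finite chain.** In the initial configuration, take the nearest jams of mass at least $2\ell$ whose fronts lie to the left of $-2\ell-1$ and to the right of $0$. With probability at least $1-e^{-\ell}$, the distance $n$ between these fronts is at most $e^{C\ell}$. By part 2, holding both fronts fixed changes the process up to time $t$ with probability at most $Ce^{-c\ell}$.

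In the modified process, given the initial configuration, the particles between the two fronts form a finite reversible chain, independent of the rest. Its stationary probability $\bar\pi$ satisfies $\log(1/\min\bar\pi)\leq Cn^2$.

**The chain is nearly stationary at time $t$.** Let $\mathcal L$ be its generator, and let $f_t$ be the density of its law with respect to $\bar\pi$. Stein's theorem [St, Chapter III, §2] states that for $1<p\leq2$, a symmetric Markov semigroup extends to an analytic family of contractions of $L^p$ on the sector $|\arg z|<\pi(1-1/p)$. Cauchy's formula then gives
$$\|\mathcal Le^{t\mathcal L}\|_{p\to p}\leq\frac C{(p-1)t}.$$
Take $p=1+n^{-2}$, so that $\|f_0\|_p\leq C$. We get $\|\mathcal Lf_t\|_1\leq Cn^2/t$.

Define $\Delta_e$ with $\nu=(f_t+e^{-\ell})\bar\pi$. Then
$$\sum_e\Delta_e^2\leq-\big\langle\mathcal Lf_t,\log(f_t+e^{-\ell})\big\rangle_{\bar\pi}\leq Cn^4/t\leq e^{C\ell}q^{-\ell^2/3}. \tag{5.1}$$

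**Moving a light cluster.** Let $A_j$ be the event that site $0$ is an unmatched hole and a cluster of mass $j$ ends at site $-1$. Let $a_j$ be its probability at time $t$. The law at time $t$ is translation invariant and ergodic, with density $\rho<1/2$. So $\sum_jja_j=\rho$, and $a=\sum_ja_j$ is the density of clusters.

On $A_j$, the sites $[-2j,0]$ carry a word $U0$, where $U$ is well bracketed. Replace it by $0U$. This map is injective. In its image a cluster begins at site $-2j+1$, so the image has probability at most $a$.

The replacement can be made by a path of height at most $B(j)$ and length at most $\Lambda(j)$. First reduce $U$ to $W_j$ by repeatedly passing its rearmost jam, which is free within $U$. Then pass $W_j$, and undo the reduction.

For $j\leq\ell$, apply Lemma 2.1 conditionally on the configuration outside the finite chain, square, and sum over $A_j$. There are at most $4^j$ words $U$, so each edge is used at most $4^j\Lambda(j)$ times. With (5.1), this gives
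$$a_j\leq2q^{-j}a+e^{C\ell}q^{B(j)-\ell^2/3}+Ce^{-c\ell}.$$
Recall that $B(j)\leq(j^2+j)/3$. If $C_0$ is large, then for all $j\leq j_*=\lfloor\ell-C_0\rfloor$,
$$a_j\leq2q^{-j}a+Ce^{-c\ell}.$$
Consequently
$$a\leq\frac{2a}{q-1}+C\ell e^{-c\ell}+\frac\rho{j_*},$$
and so $a\leq C/\ell$. Finally, $\sum_{j\leq j_*}ja_j\leq Ca+C\ell^2e^{-c\ell}\leq C/\ell$. ∎
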